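# A short proof of the Pauly–Zulehner theorem on the Gradgrad and divDiv complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly and Zulehner proved that, on a bounded Lipschitz domain in $\mathbb R^3$, the Gradgrad and divDiv complexes have compact embeddings and regular potentials, and are exact if the domain is topologically trivial. They deduced a splitting of the biharmonic problem into three second-order problems. The known proofs transfer the regularity theory of the de Rham complex to these complexes. We give a direct proof that needs neither that theory nor the transfer. We write the second directional derivative as $dh+hd$ for an explicit differential operator $h$, and insert this into Taylor's formula.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded strong Lipschitz domain. Thus $\Omega$ is open and connected, and near each boundary point it is, after a rigid motion, the region above the graph of a Lipschitz function. It is *topologically trivial* if it is simply connected and $\partial\Omega$ is connected.

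Let $\mathbb S$ and $\mathbb T$ be the symmetric and the trace-free $3\times3$ matrices, with orthogonal projections $\operatorname{sym}$ and $\operatorname{dev}$. The operators $\operatorname{Grad}$, $\operatorname{Rot}$, $\operatorname{Div}$ act row by row. We use the following notation.

| $k$ | values $W_k\to W_{k+1}$ | operator $d_k$ | formal adjoint $\delta_k$ | order $m_k$ |
|---|---|---|---|---|
| 0 | $\mathbb R\to\mathbb S$ | $\operatorname{Gradgrad}$ | $\operatorname{divDiv}$ | 2 |
| 1 | $\mathbb S\to\mathbb T$ | $\operatorname{Rot}$ | $\operatorname{symRot}$ | 1 |
| 2 | $\mathbb T\to\mathbb R^3$ | $\operatorname{Div}$ | $-\operatorname{devGrad}$ | 1 |

Spaces and operators with out-of-range indices are zero. Function spaces are over $\Omega$ unless indicated, and target spaces are omitted when clear. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and put
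$$\mathcal D=C_c^\infty(\Omega),\qquad \mathsf{RT}=\{x\mapsto\alpha x+b:\alpha\in\mathbb R,\ b\in\mathbb R^3\}.$$

Let $A_k$ be the closure in $L^2$ of $d_k|_{\mathcal D}$. By the definition of distributional derivatives, $A_k^*$ is $\delta_k$ on the domain $\{v\in L^2:\delta_kv\in L^2\}$. These are the operators of [PZ]. Their domains carry the graph norms. From $d_kd_{k-1}=0$ we get $\operatorname{ran}A_{k-1}\subset\ker A_k$ and $\operatorname{ran}A_k^*\subset\ker A_{k-1}^*$.

**Theorem 1.**

**(a) Compactness.** For $0\le k\le3$, the embedding
$$\operatorname{dom}A_k\cap\operatorname{dom}A_{k-1}^*\hookrightarrow L^2$$
is compact. All ranges are closed, $\mathcal H_k=\ker A_k\cap\ker A_{k-1}^*$ is finite dimensional, and there is an orthogonal decomposition
$$L^2(\Omega;W_k)=\operatorname{ran}A_{k-1}\oplus\mathcal H_k\oplus\operatorname{ran}A_k^*.$$
On the orthogonal complements of their kernels, $A_k$ and $A_k^*$ satisfy Poincaré inequalities with the same best constant, and their inverses are compact in $L^2$.

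**(b) Regular decompositions and potentials.** For $0\le k\le2$,
$$\operatorname{dom}A_k=H_0^{m_k}+d_{k-1}H_0^{m_{k-1}},\qquad \operatorname{ran}A_k=d_kH_0^{m_k},$$
$$\operatorname{dom}A_k^*=H^{m_k}+\delta_{k+1}H^{m_{k+1}},\qquad \operatorname{ran}A_k^*=\delta_kH^{m_k},$$
with bounded linear decomposition and potential operators. In particular, $\operatorname{dom}A_0=H_0^2$ and $\operatorname{dom}A_2^*=H^1$.

**(c) Exactness.** We have $\ker A_0=0$ and $\ker A_2^*=\mathsf{RT}$, so
$$L^2=\operatorname{divDiv}H^2(\Omega;\mathbb S),\qquad \mathsf{RT}^\perp=\operatorname{Div}H_0^1(\Omega;\mathbb T).$$
If $\partial\Omega$ is connected, then $\mathcal H_1=0$, so
$$\ker A_1=\operatorname{Gradgrad}H_0^2,\qquad \ker A_0^*=\operatorname{symRot}H^1(\Omega;\mathbb T).$$
If $\Omega$ is simply connected, then $\mathcal H_2=0$, so
$$\ker A_2=\operatorname{Rot}H_0^1(\Omega;\mathbb S),\qquad \ker A_1^*=\operatorname{devGrad}H^1.$$

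**Theorem 2.** Let $\Omega$ be topologically trivial, $f\in H^{-1}$, and $V=\operatorname{dom}A_1^*\cap\ker A_2$. The following problems for $p\in H_0^1$, $E\in V$ and $u\in H_0^1$ are well posed when solved in order:
$$\langle\operatorname{grad}p,\operatorname{grad}\psi\rangle=-f(\psi)\qquad(\psi\in H_0^1),\tag{B1}$$
$$\langle\operatorname{symRot}E+pI,\operatorname{symRot}\Phi\rangle=0\qquad(\Phi\in V),\tag{B2}$$
$$\langle\operatorname{grad}u,\operatorname{grad}\psi\rangle=-\langle3p+\operatorname{tr}\operatorname{symRot}E,\psi\rangle\qquad(\psi\in H_0^1).\tag{B3}$$
The resulting $u$ is the unique solution in $H_0^2$ of $\Delta^2u=f$.

Theorem 1 covers Lemma 3.22 and Theorems 3.10, 3.12, 3.17 and 3.23–3.25 of [PZ], with a different choice of potential operators. Theorem 2 is the decomposition result of [PZ, §4].

## 2. Earlier proofs, and what is new

**Earlier proofs.** Pauly and Zulehner [PZ] start from regular de Rham potentials on Lipschitz domains [CM] and Nečas' inequality. They construct six potentials by separate arguments, prove compactness for trivial topology, and then localize with the help of an auxiliary space. They obtain the decomposition of $\operatorname{dom}A_0^*$ in (b) only for trivial topology. Pauly and Schomburg [PS] extend the method to mixed boundary conditions.

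The simplest earlier route I know is that of Arnold and Hu [AH], who also obtain that decomposition for general topology. It has three stages.

1. The Costabel–McIntosh theorem [CM] gives smooth representatives of de Rham cohomology, valid for all Sobolev orders. Its proof shows that regularized Poincaré and Bogovskiĭ integrals are pseudodifferential operators, and glues them.
2. A Bernstein–Gelfand–Gelfand (BGG) construction transfers this result from two linked de Rham complexes to the new complex.
3. Regular potentials, regular decompositions and compactness are deduced.

Čap and Hu [CH] transfer the operators of [CM] themselves through the BGG construction, and obtain homotopy formulas of the type used below.

**What is new.** The theorems are known, and the contribution is the proof. Its new step is to work directly on the complex, using the explicit identity of Lemma 3. This removes stage 2. Since the identity has constant coefficients, the local operators are convolutions, and the pseudodifferential analysis of stage 1 is replaced by the single scalar estimate (5). Both compact embeddings and all regular decompositions then come from one formula. Exactness has to be checked only at the first step of each complex, where line integrals suffice.

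Beyond elementary facts about Hilbert and Sobolev spaces, we use only:

- Plancherel's theorem and the embedding $H^4(\mathbb R^3)\subset C^2(\mathbb R^3)$;
- Rellich's theorem that $H_0^1\hookrightarrow L^2$ is compact;
- the fact that a curl-free $C^1$ field on a simply connected open set is a gradient.

No Maxwell compactness theorem, Nečas or Korn inequality, Bogovskiĭ operator, trace theorem or extension theorem is assumed. The works [AH], [CH] and [PS] also treat other complexes, Sobolev orders or boundary conditions, which we do not pursue.

**Borrowed ideas.** Averaging Taylor's formula over a cone goes back to Sobolev and Calderón. Smith [S] combined such formulas with polynomial identities to treat single overdetermined operators; see [IMOT] for a recent general theory. Cone-supported convolution homotopies for the de Rham complex above a Lipschitz graph appear in [CMT]. Gluing local homotopies by a partition of unity follows [CM]. Lemma 3 is modelled on Cartan's formula $\partial_a=d\iota_a+\iota_ad$. It is an explicit instance of the algebraic principle that a polynomial annihilating a module acts null-homotopically on its free resolution. The splitting in §7 is that of [KRZ] and [PZ].

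## 3. A second-order Cartan formula

Write $\xi=(\partial_1,\partial_2,\partial_3)^\top$ and treat its entries as commuting scalars. Let $[b]$ be the skew matrix with $[b]c=b\times c$. Then
$$d_0u=\xi\xi^\top u,\qquad d_1M=-M[\xi],\qquad d_2E=E\xi .$$
We need two identities from linear algebra:
$$[b][c]=cb^\top-(b\cdot c)I,\tag{1}$$
$$E^\top[\xi]+[E\xi]+[\xi]E=(\operatorname{tr}E)[\xi].\tag{2}$$
The first is the expansion of a double cross product. The second, multiplied by $x^\top$ on the left and $z$ on the right, reads
$$\det(Ex,\xi,z)+\det(x,E\xi,z)+\det(x,\xi,Ez)=(\operatorname{tr}E)\det(x,\xi,z).$$

For $a\in\mathbb R^3$, let $s=a\cdot\xi=\partial_a$ and define
$$h_0^aM=a^\top Ma,\qquad h_1^aE=\operatorname{sym}\big((sI+\xi a^\top)E[a]\big),$$
$$h_2^av=s\,va^\top+\tfrac12(a\cdot v)(\xi a^\top-sI).$$
The last matrix has trace zero. So $h_k^a$ maps $W_{k+1}$-valued fields to $W_k$-valued fields. It is a differential operator of order $2-m_k$, homogeneous quadratic in $a$.

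**Lemma 3.** For $0\le k\le3$, on $W_k$-valued fields,
$$d_{k-1}h_{k-1}^a+h_k^ad_k=\partial_a^2 .\tag{3}$$

*Proof.* The cases $k=0$ and $k=3$ read $a^\top\xi\xi^\top a=s^2$ and $(h_2^av)\xi=s^2v$, and are immediate.

For $k=1$, identity (1) gives
$$h_1^ad_1M=\operatorname{sym}\big((sI+\xi a^\top)M(sI-a\xi^\top)\big)=s^2M-(a^\top Ma)\,\xi\xi^\top,$$
because the cross term $s(\xi a^\top M-Ma\xi^\top)$ is skew. The right side is $s^2M-d_0h_0^aM$.

For $k=2$, put $v=E\xi$. We have
$$2h_1^aE=(sI+\xi a^\top)E[a]-[a]E^\top(sI+a\xi^\top).$$
Multiply on the right by $-[\xi]$, and use (1) and $\xi^\top[\xi]=0$:
$$2d_1h_1^aE=(sI+\xi a^\top)(sE-va^\top)+s\,[a]E^\top[\xi].$$
Since $\operatorname{tr}E=0$, identities (2) and (1) give
$$[a]E^\top[\xi]=-[a][\xi]E-[a][v]=(sI-\xi a^\top)E-va^\top+(a\cdot v)I.$$
Therefore
$$2d_1h_1^aE=2s^2E-2s\,va^\top-(a\cdot v)(\xi a^\top-sI)=2s^2E-2h_2^ad_2E.\qquad\square$$

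## 4. Taylor's formula gives a homotopy

Say that a linear operator on $C_c^\infty(\mathbb R^3)$ has *order $\mu$* if it extends to a bounded map $H^r(\mathbb R^3)\to H^{r-\mu}(\mathbb R^3)$ for every integer $r$. Orders add under composition. Multiplication by a test function has order $0$, by Leibniz' rule and duality.

**Proposition 4.** There are operators $P_k$, from $W_{k+1}$-valued to $W_k$-valued fields, and $R_k$, on $W_k$-valued fields, such that:

1. $P_k$ has order $-m_k$ and $R_k$ has order $-4$.
2. Both map $\mathcal D$ into $\mathcal D$. All fields in $R_3\mathcal D$ are supported in one compact set $Q\subset\Omega$.
3. On $\mathcal D$ we have $\mathrm{id}=d_{k-1}P_{k-1}+P_kd_k+R_k$.

*Proof.* We omit the index $k$ where possible.

*Step 1: average.* For $\varphi\in C_c^\infty(\mathbb R^3)$, Taylor's formula says
$$\varphi(x)=(\varphi+\partial_a\varphi)(x-a)+\int_0^1t\,(\partial_a^2\varphi)(x-ta)\,dt .$$
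Insert (3) and integrate against $\theta(a)\,da$, where $\theta\in C_c^\infty(\mathbb R^3)$ and $\int\theta=1$. Since $d$ commutes with translations, we obtain
$$\mathrm{id}=dK+Kd+S,\tag{4}$$
where $S$ is convolution with the test function $\theta+\operatorname{div}(a\theta)$, and
$$K_k\varphi(x)=\int\theta(a)\int_0^1t\,(h_k^a\varphi)(x-ta)\,dt\,da .$$
The operator $S$ has every negative order. Both $S\varphi$ and $K\varphi$ are smooth, and
$$\operatorname{supp}S\varphi\subset\operatorname{supp}\varphi+\operatorname{supp}\theta,\qquad \operatorname{supp}K\varphi\subset\operatorname{supp}\varphi+[0,1]\cdot\operatorname{supp}\theta .$$

Write $h_k^a=\sum a_ia_jh_k^{ij}$ and $\theta_{ij}(a)=a_ia_j\theta(a)$. Then $K_k=\sum T_{ij}h_k^{ij}$, where $T_{ij}$ is the scalar Fourier multiplier with symbol $\int_0^1t\,\widehat{\theta_{ij}}(t\eta)\,dt$. As $\widehat{\theta_{ij}}$ decays rapidly,
$$\Big|\int_0^1t\,\widehat{\theta_{ij}}(t\eta)\,dt\Big|\le C\int_0^1\frac{t\,dt}{(1+t|\eta|)^3}\le C\min(1,|\eta|^{-2}).\tag{5}$$
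By Plancherel, $T_{ij}$ has order $-2$. Hence $K_k$ has order $-m_k$.

*Step 2: glue.* Every point of $\overline\Omega$ has an open neighbourhood $U$ for which there is an open ball $B$ with
$$y+ta\in\Omega\qquad\text{for all }y\in U\cap\overline\Omega,\ a\in B,\ 0<t\le1.\tag{6}$$
At an interior point, take a small ball about $0$. At a boundary point where the graph has Lipschitz constant $L$, take a ball close to $0$ inside the cone $a_3>L|(a_1,a_2)|$.

Cover $\overline\Omega$ by finitely many such sets $U_l$, with balls $B_l$. Choose $\chi_l\in C_c^\infty(U_l)$ with $\sum\chi_l=1$ on $\overline\Omega$. Let $K^l,S^l$ be the operators of Step 1 for some $\theta_l$ supported in $B_l$. For $\varphi\in\mathcal D$, apply (4) to $\chi_l\varphi$ and sum over $l$. This gives $\mathrm{id}=d\tilde P+\tilde Pd+\tilde R$ on $\mathcal D$, where
$$\tilde P=\sum_lK^l\chi_l,\qquad \tilde R=\sum_l\big(K^l[d,\chi_l]+S^l\chi_l\big).$$
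Here $[d,\chi]\varphi=d(\chi\varphi)-\chi\,d\varphi$. The commutator $[d_k,\chi_l]$ is a differential operator of order $m_k-1$ with coefficients in $C_c^\infty(U_l)$. So $\tilde P_k$ has order $-m_k$ and $\tilde R$ has order $-1$. By (6), both preserve $\mathcal D$.

Since $d_3=0$, there is no commutator term in $\tilde R_3$. Thus all fields in $\tilde R_3\mathcal D$ are supported in
$$Q=\bigcup_l\big((\operatorname{supp}\chi_l\cap\overline\Omega)+\operatorname{supp}\theta_l\big),$$
which is a compact subset of $\Omega$ by (6).

*Step 3: iterate.* On $\mathcal D$, the operator $\tilde R=\mathrm{id}-d\tilde P-\tilde Pd$ commutes with $d$, because $d^2=0$. Put
$$P=\tilde P(\mathrm{id}+\tilde R+\tilde R^2+\tilde R^3),\qquad R=\tilde R^4 .$$
These operators satisfy 1 and 2, and on $\mathcal D$
$$dP+Pd=(\mathrm{id}-\tilde R)(\mathrm{id}+\tilde R+\tilde R^2+\tilde R^3)=\mathrm{id}-R.\qquad\square$$

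## 5. Proof of Theorem 1(a) and (b)

Since $\mathcal D$ is dense in $L^2=L^2(\Omega)$, Proposition 4 gives bounded operators
$$P_k:L^2\to H_0^{m_k},\qquad R_k:L^2\to H_0^4 .$$
By Rellich's theorem they are compact as operators on $L^2$. Their $L^2(\Omega)$-adjoints are obtained by extending by zero, applying the adjoint on $\mathbb R^3$, and restricting to $\Omega$. The adjoint of a bounded map $H^{-m}(\mathbb R^3)\to L^2(\mathbb R^3)$ maps $L^2(\mathbb R^3)$ to $H^m(\mathbb R^3)$. So we also have bounded operators
$$P_k^*:L^2\to H^{m_k},\qquad R_k^*:L^2\to H^4(\mathbb R^3)|_\Omega .$$

By definition, $\mathcal D$ is dense in $\operatorname{dom}A_k$. Passing to the limit in part 3 of Proposition 4 gives
$$u=A_{k-1}P_{k-1}u+P_kA_ku+R_ku\qquad(u\in\operatorname{dom}A_k).\tag{7}$$
Pairing the same identity on $\mathcal D$ with a field $v$ gives
$$v=A_k^*P_k^*v+P_{k-1}^*A_{k-1}^*v+R_k^*v\qquad(v\in\operatorname{dom}A_{k-1}^*).\tag{8}$$

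**Compactness.** For $u\in\operatorname{dom}A_k\cap\operatorname{dom}A_{k-1}^*$, formula (7) yields
$$\|u\|^2=\langle P_{k-1}u,A_{k-1}^*u\rangle+\langle P_kA_ku+R_ku,u\rangle .\tag{9}$$
A bounded sequence $(u_n)$ in this space has a subsequence along which $P_{k-1}u_n$, $P_kA_ku_n$ and $R_ku_n$ converge in $L^2$. By (9) applied to differences, that subsequence is Cauchy in $L^2$.

**The standard consequences.** The unit ball of $\mathcal H_k$ is compact, so $\dim\mathcal H_k<\infty$. Next, there is a constant $c_k$ with
$$\|u\|\le c_k\|A_ku\|\qquad\big(u\in\operatorname{dom}A_k\cap(\ker A_k)^\perp\big).\tag{10}$$
Otherwise there would be unit vectors $u_n$ in this space with $A_ku_n\to0$. They lie in $(\operatorname{ran}A_{k-1})^\perp=\ker A_{k-1}^*$, so a subsequence converges. Its limit is a unit vector in $\ker A_k\cap(\ker A_k)^\perp$, which is impossible.

Hence $\operatorname{ran}A_k$ is closed. Any $v\in\operatorname{dom}A_k^*\cap(\ker A_k^*)^\perp$ therefore equals $A_ku$ with $u$ as in (10), and
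$$\|v\|^2=\langle u,A_k^*v\rangle\le c_k\|v\|\,\|A_k^*v\| .$$
So $A_k^*$ satisfies the same inequality and has closed range. By symmetry the best constants agree. Each of the two inverses is bounded into one of the compactly embedded spaces, so it is compact in $L^2$. Finally, the projection theorem gives
$$\ker A_k=\operatorname{ran}A_{k-1}\oplus\mathcal H_k,\qquad \ker A_{k-1}^*=\mathcal H_k\oplus\operatorname{ran}A_k^*,\tag{11}$$
and $L^2=\ker A_k\oplus\operatorname{ran}A_k^*$. This proves (a).

**Regularity.** Formulas (7) and (8) are the regular decompositions in (b), and the reverse inclusions are clear. For $g\in\operatorname{ran}A_k$, let $u\perp\ker A_k$ solve $A_ku=g$. By (7),
$$P_kg+R_ku\in H_0^{m_k}$$
is a potential of $g$. By (10) it depends linearly and boundedly on $g$. The same argument with (8) treats $A_k^*$. This proves (b). $\square$

## 6. Proof of Theorem 1(c)

We first record a fact from calculus that involves no boundary behaviour.

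**Lemma 5.** Let $U\subset\mathbb R^3$ be a simply connected domain.

1. If $M\in C^2(U;\mathbb S)$ and $\operatorname{Rot}M=0$, then $M=\operatorname{Gradgrad}u$ for some $u\in C^4(U)$.
2. If $E\in C^2(U;\mathbb T)$ and $\operatorname{symRot}E=0$, then $E=\operatorname{devGrad}v$ for some $v\in C^3(U;\mathbb R^3)$.

*Proof.* In 1, the rows of $M$ are gradients, so $M=\operatorname{Grad}w$. The symmetry of $M$ says that $\operatorname{rot}w=0$, so $w=\operatorname{grad}u$.

In 2, the matrix $\operatorname{Rot}E$ is skew, say $\operatorname{Rot}E=[w]$. Then $0=\operatorname{Div}[w]=-\operatorname{rot}w$, so $w=\operatorname{grad}q$. Since $\operatorname{Rot}(qI)=-[\operatorname{grad}q]$, the rows of $E+qI$ are curl-free. Thus $E+qI=\operatorname{Grad}v$. Now apply $\operatorname{dev}$. $\square$

**The ends of the complex.** If $A_0u=0$, the zero extension of $u$ is affine and compactly supported, so $u=0$. If $\delta_2v=0$, the formal adjoint of (3) for $k=3$ gives $\partial_a^2v=0$ for all $a$. So $v$ is affine and its gradient is a multiple of $I$. Hence $\ker A_2^*=\mathsf{RT}$.

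By (a), (b) and (11), it remains to prove the following two inclusions.

**If $\partial\Omega$ is connected, then $\ker A_1\subset\operatorname{ran}A_0$.**

First, $\mathbb R^3\setminus\overline\Omega$ is connected. Indeed, each boundary point has a neighbourhood $Z$ such that $Z\setminus\overline\Omega$, the part below the graph, is connected and has $Z\cap\partial\Omega$ in its closure. So the boundary of any component of $\mathbb R^3\setminus\overline\Omega$ is a nonempty, open and closed subset of $\partial\Omega$, and equals $\partial\Omega$. Every component therefore contains the same set $Z\setminus\overline\Omega$, and there is only one.

Let $M\in\ker A_1$. By (7), $M-R_1M\in\operatorname{ran}A_0$, so we may assume $M\in H_0^4$. Its zero extension is then $C^2$ on $\mathbb R^3$, and its rotation vanishes. By Lemma 5, $M=\operatorname{Gradgrad}u$ on $\mathbb R^3$. On the connected set $\mathbb R^3\setminus\overline\Omega$ the function $u$ is affine. After subtracting this affine function, $\operatorname{supp}u\subset\overline\Omega$.

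For $a\in B_l$ and $0<t\le 1$, the translates $(\chi_lu)(\cdot-ta)$ have compact support in $\Omega$ by (6). They converge to $\chi_lu$ in $H^2$ as $t\to0$. Hence $u=\sum\chi_lu\in H_0^2$, and $M=A_0u$.

**If $\Omega$ is simply connected, then $\ker A_1^*\subset\operatorname{ran}A_2^*$.**

Let $E\in\ker A_1^*$. By (8), $E-R_2^*E\in\operatorname{ran}A_2^*$, so we may assume that $E$ is also $C^2$ in $\Omega$. By Lemma 5, $E=\delta_2v$ for some $v\in C^3(\Omega)$. We must show that $v\in L^2$.

For $\varphi\in\mathcal D$ we have $\varphi=d_2P_2\varphi+R_3\varphi$, with $P_2\varphi\in\mathcal D$ and $\operatorname{supp}R_3\varphi\subset Q$. Therefore
$$\Big|\int_\Omega v\cdot\varphi\Big|=\Big|\langle E,P_2\varphi\rangle+\int_Qv\cdot R_3\varphi\Big|\le C\big(\|E\|+\|v\|_{L^2(Q)}\big)\|\varphi\| .$$
So $v\in L^2$ and $E=A_2^*v$. This completes the proof of Theorem 1. $\square$

## 7. Proof of Theorem 2

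By Theorem 1, $\ker A_2=\operatorname{ran}A_1=(\ker A_1^*)^\perp$. Hence
$$\operatorname{symRot}:V\to\operatorname{ran}A_1^*=\ker A_0^*$$
is an isomorphism. So (B2) is coercive, as are the Dirichlet problems (B1) and (B3). All three are well posed.

By (10) for $k=0$, there is a unique $w\in H_0^2$ with $\Delta^2w=\operatorname{divDiv}\operatorname{Gradgrad}w=f$. Equation (B1) says that $\operatorname{divDiv}(pI)=\Delta p=f$. Thus $\operatorname{Gradgrad}w-pI\in\ker A_0^*$, and
$$\operatorname{Gradgrad}w=pI+\operatorname{symRot}E'\qquad\text{for some }E'\in V.$$
The left side is orthogonal to $\ker A_0^*$, so $E'$ solves (B2), and $E'=E$. Taking traces shows that $w$ solves (B3). Hence $u=w$. $\square$

The two other formulations of this result in [PZ, §4] follow at once.

**Saddle-point form.** Here (B2) is replaced by the problem of finding $(E,v)\in\operatorname{dom}A_1^*\times(H^1\cap\mathsf{RT}^\perp)$ with
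$$\langle\operatorname{symRot}E+pI,\operatorname{symRot}\Phi\rangle+\langle\Phi,\operatorname{devGrad}v\rangle=0,\qquad \langle E,\operatorname{devGrad}z\rangle=0$$
for all $(\Phi,z)$ in the same space. The second equation says $E\in V$. Taking $\Phi=\operatorname{devGrad}v$ gives $v=0$. What remains is equivalent to (B2), because $A_1^*V=\operatorname{ran}A_1^*$. The inf-sup condition follows by taking $\Phi=\operatorname{devGrad}z$ and using the Poincaré inequality for $A_2^*$.

**Mixed form.** Let $X=\{M\in L^2(\Omega;\mathbb S):\operatorname{divDiv}M\in H^{-1}\}$. One seeks $(M,u)\in X\times H_0^1$ with
$$\operatorname{divDiv}M=-f,\qquad \langle M,\Psi\rangle+(\operatorname{divDiv}\Psi)(u)=0\quad(\Psi\in X).$$
The pair $(-\operatorname{Gradgrad}w,w)$ is a solution, since $\mathcal D$ is dense in $H_0^2$. It is the only one: when $f=0$, testing with $\Psi=M$ gives $M=0$, and then $\Psi=uI$ gives $u=0$. So this problem is also equivalent to (B1)–(B3), with $M=-(pI+\operatorname{symRot}E)$.
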